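\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Chern-Ricci flow on minimal models of general type]{A short proof of convergence for the Chern-Ricci flow on minimal models of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gill's theorem that, on a compact Hermitian manifold with nef and big canonical bundle, the normalized Chern-Ricci flow exists for all time and converges to a K\"ahler-Einstein current, smoothly outside the null locus. The main observation is that $\log(1+\tr{\omega_0}{\omega})$ obeys the Aubin-Yau inequality of the K\"ahler case, with no gradient term coming from the torsion.
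\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected complex manifold $M$ of dimension $n$ and a Hermitian metric $\omega_0=\sqrt{-1}(g_0)_{i\bar j}\,dz^i\wedge d\bar z^j$ on it. We study the normalized Chern-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0,
\end{equation}
in which $\Ric(\omega)=-\ddbar\log\det g$. For closed $\omega_0$ this is the normalized K\"ahler-Ricci flow.

The Chern-Ricci flow first appeared in work of Gill \cite{G1} on manifolds with vanishing first Bott-Chern class. Tosatti and Weinkove \cite{TW1} studied it in general. They found its maximal existence time, and extended Cao's convergence theorem \cite{Cao} for ample $K_M$ to Hermitian initial metrics. Their results imply that the flow exists for all time when $K_M$ is nef \cite{TWY}. A survey is given in \cite{TW2}.

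Put $\theta=-\Ric(\omega_0)$, a closed form representing $2\pi c_1^{BC}(K_M)$. One calls $M$ a \emph{minimal model} if $K_M$ is nef, meaning that for each $\ve>0$ some smooth function $f$ satisfies $\theta+\ddbar f\geq-\ve\omega_0$. It is of \emph{general type} if $K_M$ is big. The \emph{null locus} $E=\mathrm{Null}(K_M)$ is the union of the irreducible analytic subvarieties $V\subset M$ with
\[
\dim V>0,\qquad \int_V\theta^{\dim V}=0.
\]
Our aim is a simpler proof of the following result.

\begin{theorem}[Gill \cite{G2}]\label{main}
Suppose that $K_M$ is nef and big, and let $\omega_0$ be any Hermitian metric on $M$.
\begin{enumerate}
\item[(i)] The flow \eqref{flow} has a smooth solution for all $t\geq0$, and as $t\to\infty$ it converges in the sense of currents to a closed positive current $\omega_{KE}$ on $M$.
\item[(ii)] On $M\setminus E$ the convergence is in $C^\infty_{loc}$, and the limit is a K\"ahler metric with $\Ric(\omega_{KE})=-\omega_{KE}$.
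\item[(iii)] No point of $E$ has a neighborhood on which $\omega(t)$ converges uniformly to a metric. Thus $E$ is the smallest closed set for which \emph{(ii)} holds.
\end{enumerate}
\end{theorem}

The K\"ahler case goes back to Tsuji \cite{Ts} and Tian-Zhang \cite{TZ}. In the Hermitian case the only proof we know is that of \cite{G2}, which is quoted in \cite{TW2} and in the recent papers \cite{S1,S2}. Its main step is an upper bound for $h=\tr{\omega_0}{\omega}$. The usual inequality for $\log h$ contains a torsion term that is linear in the gradient of $h$. To control it, \cite{G2} follows \cite{TW1}: one adds a term of Phong-Sturm \cite{PS} to the test function, substitutes the first order condition at the maximum point, and separates two cases. This requires a lower bound for the potential. That bound is proved beforehand, using a semipositive form in $c_1^{BC}(K_M)$ supplied by the base point free theorem. Long time existence is quoted from \cite{TWY}.

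The proof below needs none of these steps. We replace $\log h$ by $\log(1+h)$, and one use of the Cauchy-Schwarz inequality then gives
\begin{equation}\label{introkey}
\Big(\frac{\partial}{\partial t}-\Delta\Big)\log(1+h)\leq C\,\tr{\omega}{\omega_0}.
\end{equation}
Next we take the barrier to be $u=\log(\omega^n/\omega_0^n)$ rather than the potential. Let $\psi$ be a potential of a K\"ahler current in the class of $\theta$, with poles along $E$. The maximum principle gives, with no prior estimate at all,
\[
1+h\leq Ce^{A(u-\psi)}.
\]
Since the left side is at least $1$, this single inequality bounds the volume form from below as well as the trace from above. With a different barrier it also gives long time existence. As in \cite{G2}, we rely on local parabolic theory and on the theorem of Collins-Tosatti \cite{CT}, which provides $\psi$.

Several ingredients are borrowed. The evolution of $h$ is the calculation of Aubin and Yau \cite{A,Y}, in the Hermitian form of \cite{Ch,TW1}. Lemma \ref{upper} is from \cite{Ts,TZ} (see \cite{SW}), and the use of $\psi$ is Tsuji's trick as adapted in \cite{G2}. The function $u-\psi$ appears in \cite{G2} in the lower bound for the volume form. In the K\"ahler setting $u$ is a familiar barrier \cite{Z}, and it is known that the base point free theorem can be avoided \cite{Gu}. Our proof of (iii) adapts the volume argument used in \cite{CT} for the K\"ahler-Ricci flow. We have not seen \eqref{introkey} in the literature, although it is elementary enough to have been noticed before.

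The same estimate recovers the characterization of the limit given in \cite{G2}. This is not needed for Theorem \ref{main}.

\begin{theorem}\label{unique}
On $M\setminus E$, the metric $\omega_{KE}$ is the only K\"ahler metric $\eta$ with $\Ric(\eta)=-\eta$ that satisfies bounds
\begin{equation}\label{volbounds}
C_\ve^{-1}e^{\ve\psi}\omega_0^n\leq\eta^n\leq C\omega_0^n\qquad\text{for every }\ve\in(0,1].
\end{equation}
The current $\omega_{KE}$ does not depend on $\omega_0$.
\end{theorem}

\section{Preliminaries}

Here we fix notation and state the results that we quote. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\omega_0$, so that
\[
h=\tr{\omega_0}{\omega}=\sum_i\lambda_i,\qquad
u=\log\frac{\omega^n}{\omega_0^n}=\sum_i\log\lambda_i,\qquad
\tr{\omega}{\omega_0}=\sum_i\frac1{\lambda_i}.
\]
We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $L=\partial/\partial t-\Delta$. Constants $C$ may change from line to line, but never depend on the point or on $t$.

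Let $\hat\omega_t=e^{-t}\omega_0+(1-e^{-t})\theta$. Since $-\Ric(\omega)=\theta+\ddbar u$, the flow \eqref{flow} is equivalent to
\begin{equation}\label{ma}
\dot\vp+\vp=u,\qquad \omega=\hat\omega_t+\ddbar\vp>0,\qquad \vp(0)=0.
\end{equation}
This scalar equation is parabolic, so it has a unique smooth solution on a maximal interval $[0,T)$ with $0<T\leq\infty$ (see \cite[Section 2]{TW2}). Integrating in time,
\begin{equation}\label{average}
\vp(t)=\int_0^te^{s-t}u(s)\,ds.
\end{equation}

Because $K_M$ is nef and big, $M$ is Moishezon and $\int_M\theta^n>0$. In particular $M$ is bimeromorphic to a K\"ahler manifold, and so is each of its irreducible subvarieties \cite{F}. The following statement combines Theorems 1.1 and 2.2 of \cite{CT}; the second of these is due to Boucksom \cite{B}.

\begin{theorem}\label{CT}
The set $E$ is a proper analytic subset of $M$. There are a constant $c>0$ and an upper semicontinuous function $\psi\leq0$ in $L^1(M)$, smooth on $M\setminus E$ and equal to $-\infty$ on $E$, such that
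\begin{equation}\label{psi}
\theta+\ddbar\psi\geq c\,\omega_0.
\end{equation}
\end{theorem}

We also use the standard local higher order estimates (see \cite{G1} and \cite[Section 5]{Chu}).

\begin{theorem}\label{EK}
Let $U\subset M$ be open, and suppose that $C^{-1}\omega_0\leq\omega\leq C\omega_0$ on $U\times[0,T)$. Then for each compact $K\subset U$, every space-time derivative of $\vp$ is bounded on $K\times[0,T)$.
\end{theorem}

We recall how this follows from the real theory, by the device used in \cite{TWWY,Chu}. By \eqref{ma} and \eqref{average}, the quantities $\vp$, $\dot\vp$ and $\ddbar\vp$ are bounded, so $\vp$ has local Lipschitz bounds in space and time. In a chart, $g$ stays in a compact set $\mathcal B$ of positive Hermitian matrices. On $\mathcal B$ the function $\log\det$ agrees with
\[
F(X)=\min_{B\in\mathcal B}\big(\log\det B+\mathrm{tr}(B^{-1}X)-n\big).
\]
Thus $\dot\vp=F(\hat g_{i\bar j}+\vp_{i\bar j})-\log\det g_0-\vp$. This equation is concave and uniformly parabolic in the real Hessian of $\vp$, with Lipschitz data. The parabolic Evans-Krylov theorem \cite{K,W} gives interior $C^{2+\alpha,1+\alpha/2}$ bounds on cylinders of a fixed size, and the Schauder estimates give the rest.

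\section{Estimates}

Taking the trace of \eqref{flow} with respect to $\omega$ gives
\begin{equation}\label{Lu}
Lu=\tr{\omega}{\theta}-n.
\end{equation}
We begin with the classical upper bounds, for which no positivity of $\theta$ is required.

\begin{lemma}\label{upper}
The following hold on $M\times[0,T)$.
\begin{enumerate}
\item[(i)] The function $w=e^t\vp-(e^t-1)u+nt$ satisfies $Lw=\tr{\omega}{\omega_0}$ and $w\geq0$.
\item[(ii)] $\vp\leq C$, $\dot\vp\leq Ce^{-t/2}$ and $u\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{ma} and \eqref{Lu},
\begin{align*}
L(e^t\vp)&=e^tu-ne^t+\tr{\omega}{\omega_0}+(e^t-1)\tr{\omega}{\theta},\\
L\big((e^t-1)u\big)&=e^tu+(e^t-1)(\tr{\omega}{\theta}-n).
\end{align*}
Hence $Lw=\tr{\omega}{\omega_0}>0$. As $w(0)=0$, the minimum principle gives $w\geq0$.

Let $T'<T$. At a maximum of $\vp$ on $M\times[0,T']$ with $t>0$, we have $\dot\vp\geq0$ and $\omega\leq\hat\omega_t\leq C\omega_0$, so $\vp\leq u\leq C$ there. Thus $\vp\leq C$ everywhere. The inequality $w\geq0$ now reads
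\[
(e^t-1)\dot\vp\leq\vp+nt\leq C+nt.
\]
This gives the bound for $\dot\vp$ when $t\geq\min(1,T/2)$, and for smaller $t$ it holds by compactness. Finally $u=\vp+\dot\vp\leq C$.
\end{proof}

The next lemma is the only place where the torsion of $\omega_0$ enters the estimates.

\begin{lemma}\label{key}
There is a constant $C_0$, depending only on $(M,\omega_0)$, such that
\[
L\log(1+h)\leq C_0\,\tr{\omega}{\omega_0}.
\]
\end{lemma}

\begin{proof}
Fix a point and a time. Starting from a fixed finite atlas, make a linear change of coordinates so that $(g_0)_{i\bar j}=\delta_{ij}$ and $g_{i\bar j}=\lambda_i\delta_{ij}$ at the point. These changes and their inverses are uniformly bounded. Hence so are the first two derivatives of $g_0$ and of its inverse, which we denote by $a^{k\bar j}$. Since $\omega-e^{-t}\omega_0$ is closed,
\begin{equation}\label{swap}
\partial_ig_{k\bar j}=\partial_kg_{i\bar j}+O(1),\qquad
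\partial_i\partial_{\bar i}g_{k\bar k}=\partial_k\partial_{\bar k}g_{i\bar i}+O(1).
\end{equation}
The flow equation gives
\[
\dot h+h=\sum_k\partial_k\partial_{\bar k}\log\det g
=\sum_{i,k}\frac{\partial_k\partial_{\bar k}g_{i\bar i}}{\lambda_i}
-\sum_{i,j,k}\frac{|\partial_kg_{i\bar j}|^2}{\lambda_i\lambda_j}.
\]
Differentiating $h=a^{k\bar j}g_{k\bar j}$ and using \eqref{swap}, we get for each $i$
\[
\partial_i\partial_{\bar i}h=\sum_k\partial_k\partial_{\bar k}g_{i\bar i}
+2\,\mathrm{Re}\sum_{j,k}\partial_{\bar i}a^{k\bar j}\,\partial_kg_{i\bar j}+O(1+h).
\]
The second derivatives of $g$ cancel in $Lh=\dot h-\sum_i\lambda_i^{-1}\partial_i\partial_{\bar i}h$. We complete the square by setting
\[
X_{ijk}=\partial_kg_{i\bar j}+\lambda_j\,\partial_ia^{j\bar k}.
\]
Since $\overline{\partial_ia^{j\bar k}}=\partial_{\bar i}a^{k\bar j}$ and $\lambda_j|\partial_ia^{j\bar k}|^2=O(h)$, the result is
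\begin{equation}\label{Lh}
Lh\leq\sum_i\frac1{\lambda_i}\Big(C(1+h)-\sum_{j,k}\frac{|X_{ijk}|^2}{\lambda_j}\Big).
\end{equation}

On the other hand, \eqref{swap} shows that
\[
\partial_ih=\sum_k\big(\partial_ig_{k\bar k}+\lambda_k\,\partial_ia^{k\bar k}\big)=\tau_i+\sum_kX_{ikk},\qquad \tau_i=O(1).
\]
Apply the Cauchy-Schwarz inequality to these $n+1$ terms with the weights $1,\lambda_1,\dots,\lambda_n$, whose sum is $1+h$:
\begin{equation}\label{CS}
\frac{|\partial_ih|^2}{1+h}\leq|\tau_i|^2+\sum_k\frac{|X_{ikk}|^2}{\lambda_k}.
\end{equation}
By \eqref{Lh} and \eqref{CS},
\[
(1+h)\,L\log(1+h)=Lh+\sum_i\frac{|\partial_ih|^2}{\lambda_i(1+h)}
\leq\sum_i\frac{C(1+h)+|\tau_i|^2}{\lambda_i},
\]
and the right side is at most $C_0(1+h)\tr{\omega}{\omega_0}$.
\end{proof}

For $\log h$ only the weights $\lambda_1,\dots,\lambda_n$ are available in \eqref{CS}, and none is left for the torsion term $\tau_i$. This is why the added constant matters.

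\begin{proposition}\label{barrier}
Let $Z\subsetneq M$ be closed, possibly empty. Let $v$ be a smooth function on $(M\setminus Z)\times[0,T)$ that tends to $+\infty$ at $Z$, uniformly on compact time intervals. Suppose that for some constant $b>0$,
\[
v\geq u,\qquad Lv\geq b\,\tr{\omega}{\omega_0}-n.
\]
Then $1+h\leq Ce^{Av}$, where $A\geq1$ and $C$ depend only on $n$, $b$ and $C_0$.
\end{proposition}

\begin{proof}
Choose $A\geq1$ with $Ab\geq C_0+1$, and put $Q=\log(1+h)-Av$. By Lemma \ref{key},
\[
LQ\leq An-\tr{\omega}{\omega_0}.
\]
For $T'<T$, the function $Q$ attains a maximum on $(M\setminus Z)\times[0,T']$. At that point $\tr{\omega}{\omega_0}\leq An$, because either $LQ\geq0$ or $t=0$. So every $\lambda_i$ is at least $1/(An)$ there. Using $v\geq u$, we obtain
\[
e^Q\leq(1+h)e^{-Au}=\frac{1+\lambda_1+\dots+\lambda_n}{(\lambda_1\cdots\lambda_n)^A}\leq2(An)^{An},
\]
since for $A\geq1$ the fraction is nonincreasing in each $\lambda_i$. The bound does not depend on $T'$.
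\end{proof}

We apply the proposition twice, first using that $K_M$ is nef and then using $\psi$. In both cases we pass from bounds on $h$ and $u$ to bounds on $\omega$ through
\begin{equation}\label{eigen}
e^uh^{1-n}\leq\lambda_i\leq h.
\end{equation}

\begin{corollary}\label{longtime}
$T=\infty$.
\end{corollary}

\begin{proof}
Suppose $T<\infty$, and let $\ve=e^{-T}/4$. Choose a smooth $f\leq0$ with $\theta+\ddbar f\geq-\ve\omega_0$. By \eqref{Lu} and Lemma \ref{upper}(i), the function $v=u-f+2\ve w$ satisfies the hypotheses of Proposition \ref{barrier}, with $Z=\emptyset$ and $b=\ve$. Since $\vp\leq C$, we have
\[
v\leq\kappa u+C,\qquad\text{where }\kappa=1-2\ve(e^t-1)\in[\tfrac12,1].
\]
Thus $1+h\leq Ce^{A\kappa u}$. This forces $u\geq-C$, and it gives $h\leq C$ because $u\leq C$. By \eqref{eigen}, $\omega$ is uniformly equivalent to $\omega_0$ on $M\times[0,T)$. By Theorem \ref{EK} the solution extends smoothly to $t=T$, and hence beyond it. This contradicts maximality.
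\end{proof}

\begin{corollary}\label{twosided}
There is a constant $B$ such that on $(M\setminus E)\times[0,\infty)$,
\[
\vp\geq\psi-C,\qquad C^{-1}e^{B\psi}\omega_0\leq\omega\leq Ce^{-B\psi}\omega_0.
\]
\end{corollary}

\begin{proof}
By \eqref{Lu} and \eqref{psi}, Proposition \ref{barrier} applies to $v=u-\psi$, with $Z=E$ and $b=c$. So
\[
1+h\leq Ce^{A(u-\psi)}.
\]
This forces $u\geq\psi-C$, and it gives $h\leq Ce^{-A\psi}$ because $u\leq C$. The bound for $\vp$ follows from \eqref{average}. The bounds for $\omega$, with $B=nA$, follow from \eqref{eigen}.
\end{proof}

\section{Convergence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The solution exists for all time by Corollary \ref{longtime}. By Lemma \ref{upper}(ii), the function $\vp+2Ce^{-t/2}$ is nonincreasing in $t$. By Corollary \ref{twosided} it is bounded below by the integrable function $\psi-C$. So $\vp(t)$ converges to a function $\vp_\infty$, pointwise on $M\setminus E$ and in $L^1(M)$. It follows that
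\[
\omega(t)=\hat\omega_t+\ddbar\vp(t)\longrightarrow\omega_{KE}:=\theta+\ddbar\vp_\infty
\]
as currents. The limit is closed by its definition, and positive because each $\omega(t)$ is.

(ii) By Corollary \ref{twosided} and Theorem \ref{EK}, all derivatives of $\vp(t)$ are uniformly bounded on compact subsets of $M\setminus E$. Hence the convergence is in $C^\infty_{loc}(M\setminus E)$. The lower bound in Corollary \ref{twosided} shows that $\omega_{KE}$ is a K\"ahler metric there. Now $u(t)\to\log(\omega_{KE}^n/\omega_0^n)$ on $M\setminus E$, and by \eqref{average} the function $\vp(t)$ has the same limit. Therefore
\begin{equation}\label{KE}
\omega_{KE}^n=e^{\vp_\infty}\omega_0^n\qquad\text{on }M\setminus E,
\end{equation}
and so $-\Ric(\omega_{KE})=\theta+\ddbar\vp_\infty=\omega_{KE}$.

(iii) Let $x\in E$. Then $x$ lies on an irreducible subvariety $V$ of dimension $k>0$ with $\int_V\theta^k=0$. Take a modification $\mu:Y\to V$ with $Y$ a compact K\"ahler manifold, and a K\"ahler form $\chi\geq\mu^*\omega_0$ on $Y$. Then
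\[
0\leq\mu^*\omega(t)\leq e^{-t}\chi+(1-e^{-t})\mu^*\theta+\ddbar(\vp\circ\mu).
\]
All three forms on the right are closed, so Stokes' theorem gives
\[
\int_V\omega(t)^k\leq\int_Y\big(e^{-t}\chi+(1-e^{-t})\mu^*\theta\big)^k\longrightarrow\int_V\theta^k=0.
\]
Suppose that $\omega(t)$ converged uniformly to a metric near $x$. Then for some $\delta>0$ and some neighborhood $U$ of $x$, we would have $\omega(t)\geq\delta\omega_0$ on $U$ for all large $t$. This would give $\int_V\omega(t)^k\geq\delta^k\int_{V\cap U}\omega_0^k>0$, a contradiction.
\end{proof}

\begin{remark}
Allowing a degenerate limit in (iii) changes nothing. If $\omega(t)$ converges uniformly near $x$, then $\vp_\infty$ has bounded Laplacian there, and so is bounded near $x$. By \eqref{KE} and continuity, the limiting form is positive definite at $x$.
\end{remark}

We end with the characterization of the limit. The comparison argument is that of \cite{Ts,TZ,G2}.

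\begin{proof}[Proof of Theorem \ref{unique}]
Given $\ve\in(0,1]$, choose a smooth $f\leq0$ with $\theta+\ddbar f\geq-\frac12\ve c\,\omega_0$. Proposition \ref{barrier} applies to $v=u-\ve\psi-(1-\ve)f$, with $Z=E$ and $b=\ve c/2$. It gives $u\geq\ve\psi-C_\ve$. Since also $u\leq C$, the metric $\omega_{KE}$ satisfies \eqref{volbounds}.

Let $\eta_1,\eta_2$ be two metrics as in the statement, and put $u_i=\log(\eta_i^n/\omega_0^n)$. The Einstein equation says that $\eta_i=\theta+\ddbar u_i$. For $0<\delta<1$ let
\[
H=u_1-(1-\delta)u_2-\delta\psi.
\]
By \eqref{volbounds} with $\ve=\delta/2$, the function $H$ tends to $+\infty$ at $E$, so it has a minimum on $M\setminus E$. At that point $\eta_1\geq(1-\delta)\eta_2+\delta c\,\omega_0$. The concavity of $\log\det$ then gives $u_1\geq(1-\delta)u_2+\delta n\log c$ there. As $\psi\leq0$, we conclude that $H\geq\delta n\log c$ everywhere. Letting $\delta\to0$ gives $u_1\geq u_2$. By symmetry $u_1=u_2$, so $\eta_1=\eta_2$.

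If $\omega_0$ is replaced by another metric, then $\psi$ need only be changed by a smooth function, and \eqref{volbounds} is unaffected. So the limiting metric on $M\setminus E$ is the same. By \eqref{KE} this metric determines the current $\omega_{KE}$, which is locally $\ddbar$ of the integrable function $\log\det g_{KE}$.
\end{proof}

\begin{thebibliography}{TWWY}

\bibitem[A]{A} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) 102 (1978), 63--95.

\bibitem[B]{B} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 45--76.

\bibitem[Cao]{Cao} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem[Ch]{Ch} P. Cherrier, \emph{\'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) 111 (1987), 343--385.

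\bibitem[Chu]{Chu} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1410.3354.

\bibitem[CT]{CT} T. C. Collins and V. Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015), 1167--1198; arXiv:1304.5216.

\bibitem[F]{F} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. 14 (1978), 1--52.

\bibitem[G1]{G1} M. Gill, \emph{Convergence of the parabolic complex Monge-Amp\`ere equation on compact Hermitian manifolds}, Comm. Anal. Geom. 19 (2011), 277--303.

\bibitem[G2]{G2} M. Gill, \emph{The Chern-Ricci flow on smooth minimal models of general type}, arXiv:1307.0066.

\bibitem[Gu]{Gu} B. Guo, \emph{On the K\"ahler Ricci flow on projective manifolds of general type}, arXiv:1501.04239.

\bibitem[K]{K} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 487--523.

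\bibitem[PS]{PS} D. H. Phong and J. Sturm, \emph{The Dirichlet problem for degenerate complex Monge-Amp\`ere equations}, Comm. Anal. Geom. 18 (2010), 145--170.

\bibitem[SW]{SW} J. Song and B. Weinkove, \emph{Lecture notes on the K\"ahler-Ricci flow}, arXiv:1212.3653.

\bibitem[S1]{S1} H. Sun, \emph{Gromov-Hausdorff limits of the Chern-Ricci flow on smooth Hermitian minimal models of general type}, arXiv:2604.04710.

\bibitem[S2]{S2} H. Sun, \emph{Convergence of the Chern-Ricci flow on complex minimal surfaces of general type}, arXiv:2605.22347.

\bibitem[TZ]{TZ} G. Tian and Z. Zhang, \emph{On the K\"ahler-Ricci flow on projective manifolds of general type}, Chinese Ann. Math. Ser. B 27 (2006), 179--192.

\bibitem[TWWY]{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015), 431--453.

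\bibitem[TW1]{TW1} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. 99 (2015), 125--163.

\bibitem[TW2]{TW2} V. Tosatti and B. Weinkove, \emph{The Chern-Ricci flow}, arXiv:2107.12928.

\bibitem[TWY]{TWY} V. Tosatti, B. Weinkove and X. Yang, \emph{Collapsing of the Chern-Ricci flow on elliptic surfaces}, Math. Ann. 362 (2015), 1223--1271.

\bibitem[Ts]{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

\bibitem[W]{W} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

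\bibitem[Z]{Z} Z. Zhang, \emph{Scalar curvature bound for K\"ahler-Ricci flows over minimal manifolds of general type}, arXiv:0801.3248.

\end{thebibliography}

\end{document}
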